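\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title[Targeting and hypercyclic Lipschitz-free operators]
{A short proof of the targeting characterization of hypercyclic
Lipschitz-free operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

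\keywords{Hypercyclicity, weak mixing, Lipschitz-free operators, targeting property}
\subjclass[2020]{47A16; 46B20; 37B05}

\begin{abstract}
Cobollo, Ernst, Menet and Peris proved that, over a countable asymptotically
uniformly discrete metric space, a Lipschitz-free operator $T_f$ is
hypercyclic if and only if it is weakly mixing, if and only if $f$ has the
targeting property. We give a short proof of this theorem, whose harder
implication is reduced to evaluating one indicator function. With a different
test function, the same computation characterizes hypercyclicity of $T_f$ over
every separable metric space, and shows that it always implies weak mixing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Lipschitz self-map $f$ of a metric space $M$ that fixes a point $0$ extends
to a linear operator $T_f$ on the Lipschitz-free space $\free{M}$. This note is
concerned with reading the hypercyclicity of $T_f$ from the map $f$.

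The first results in this direction were sufficient conditions. Murillo-Arcila
and Peris \cite{MP15} showed that mixing and weak mixing pass from $f$ to
$T_f$. Abbar, Coine and Petitjean \cite{ACP21} found a metric form of the
Hypercyclicity Criterion, and left open whether a hypercyclic $T_f$ has to be
weakly mixing. This is false for general operators \cite{RR09}, and it is known
for $T_f$ when $M$ is bounded \cite[Proposition 5.6]{CKPT26}. See also
\cite{BK26} for recent work on the case of a transitive map $f$.

Starting from the description of hypercyclic shifts on trees by Grosse-Erdmann
and Papathanasiou \cite{GEPa23}, Cobollo, Ernst, Menet and Peris \cite{CEMP26}
introduced the \emph{targeting property} of $f$. Their main result
\cite[Theorem 4.16]{CEMP26} says that, when $M$ is countable and
asymptotically uniformly discrete, this property is equivalent both to
hypercyclicity and to weak mixing of $T_f$. Most of the work lies in deducing
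targeting from hypercyclicity. In the only proof known to us, the one in
\cite{CEMP26}, a finitely supported vector near $\sum_{j\le k}3^j\delta_{x_j}$
is sent near $\sum_{j\le k}3^{k+j}\delta_{x_j}$. An auxiliary proposition turns
the two norm estimates into four families of inequalities between coefficients,
and a case analysis of their partial sums over the fibres of $f^n$ produces the
required points.

Our proof never looks at the coefficients of the approximating vector. We send
a vector near $\mu=\sum_{x\in F}\delta_x$ to a vector near $-\mu$, and we test
against the indicator function of the complement of $B\cup f^n(B)$, where $B$
is a ball around $0$. The outcome is a sum of zeros and ones which is smaller
than $1$. So all its terms vanish, and this gives both halves of the targeting
property at once.

Moving a positive vector close to a negative one is a known device, which we
borrow from the study of translation and weighted composition semigroups on
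Lebesgue spaces \cite{DSW97,Kal07}. Indicator functions already serve as
Lipschitz test functions in \cite[Proposition 4.15]{CEMP26}. What shortens the
argument is to choose the test function after the time $n$, in such a way that
it and its composition with $f^n$ obey the same Lipschitz bound.

Section \ref{sec:prelim} fixes the notation and records an elementary
criterion for weak mixing. The theorem of \cite{CEMP26} is proved in Section
\ref{sec:targeting}, as Theorem \ref{thm:main}, with Birkhoff's transitivity
theorem as the only dynamical result quoted. Subsection \ref{subsec:general}
is not needed for that proof. There we apply the same computation to arbitrary
separable spaces, which answers the question of \cite{ACP21} mentioned above
and the closing problem of \cite{CEMP26}.

\section{Lipschitz-free operators and graphs of iterates}\label{sec:prelim}

Let $(M,d)$ be a metric space with a base point $0$, and let $\Lip_0(M)$ be the
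space of real Lipschitz functions on $M$ that vanish at $0$, normed by the
Lipschitz constant. The space $\free{M}$ is the closed linear span in
$\Lip_0(M)^*$ of the evaluations $\delta_x$, $x\in M$. One has $\delta_0=0$ and
$\|\delta_x-\delta_y\|=d(x,y)$. We write $f\in\Lip_0(M,M)$ when
$f\colon M\to M$ is Lipschitz and $f(0)=0$. Such a map induces a unique bounded
operator $T_f$ on $\free{M}$ with $T_f\delta_x=\delta_{f(x)}$; see
\cite{Wea18}. By linearity and density,
\begin{equation}\label{eq:adjoint}
\langle h,T_f^n\rho\rangle=\langle h\circ f^n,\rho\rangle
\qquad (h\in\Lip_0(M),\ \rho\in\free{M},\ n\in\N).
\end{equation}

Let $T$ be a continuous operator on a topological vector space $X$. The graph
\[
G_n:=\{(z,T^nz):z\in X\}
\]
is a linear subspace of $X\times X$, and it meets $U\times V$ exactly when
$T^n(U)\cap V\ne\emptyset$. Thus $T$ is \emph{transitive} if every non-empty
open set $O\subset X\times X$ meets some $G_n$, $n\in\N=\{1,2,\dots\}$. It is
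\emph{weakly mixing} if any two such sets meet a common $G_n$, and
\emph{mixing} if each such set meets $G_n$ for all large $n$. It is
\emph{hypercyclic} if it has a dense orbit. By Birkhoff's theorem
\cite[Theorem 2.19]{GEP11}, an operator on a separable Banach space is
hypercyclic if and only if it is transitive. When $X$ is normed, we give
$X\times X$ the sum norm.

The following is a rewording of the usual argument behind the Hypercyclicity
Criterion.

\begin{proposition}\label{prop:graph}
Let $D\subset X\times X$ have dense linear span. Suppose that for every finite
$E\subset D$ and every $0$-neighbourhood $W$ in $X\times X$ there is $n$ with
$E\subset G_n+W$. Then $T$ is weakly mixing. If the inclusion always holds for
all large $n$, then $T$ is mixing.
\end{proposition}

\begin{proof}
Let $O_1,O_2\subset X\times X$ be non-empty and open. Choose a finite
$E\subset D$ and scalars with $\sum_{e\in E}a_{i,e}\,e\in O_i$ for $i=1,2$. For
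a small enough $W$, these two sums stay in $O_1$ and $O_2$ when each $e$ is
replaced by any point of $e-W$. If $E\subset G_n+W$, the replacements can be
taken in the subspace $G_n$, so $G_n$ meets both $O_1$ and $O_2$.
\end{proof}

For $T=T_f$ we shall always take $D=\{(\delta_x,0),(0,\delta_x):x\in M\}$.

\section{The targeting property}\label{sec:targeting}

\begin{definition}[{\cite[Section 4]{CEMP26}}]\label{def:targeting}
A map $f\in\Lip_0(M,M)$ has the \textbf{targeting property} around $0$ if, for
every $\varepsilon>0$ and every finite $F\subset M$, there is $n\in\N$ such
that each $x\in F$ admits points $u,u_0,v,v_0\in M$ with
\begin{enumerate}
\item[(i)] $\max\{d(u,x),\ d(u_0,0),\ d(f^n(u),f^n(u_0))\}<\varepsilon$,
\item[(ii)] $\max\{d(v,v_0),\ d(f^n(v),x),\ d(f^n(v_0),0)\}<\varepsilon$.
\end{enumerate}
The property is \textbf{strict} if, for each $\varepsilon$ and $F$, all large
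$n$ will do.
\end{definition}

We begin with sufficiency, which holds for every $M$. The approximating vectors
are those of \cite[Theorem 4.5]{CEMP26}.

\begin{theorem}\label{thm:sufficient}
If $f\in\Lip_0(M,M)$ has the targeting property around $0$, then $T_f$ is
weakly mixing. If the property is strict, then $T_f$ is mixing.
\end{theorem}

\begin{proof}
In the notation of Definition \ref{def:targeting}, the pairs
\begin{equation}\label{eq:pairs}
\bigl(\delta_u-\delta_{u_0},\ \delta_{f^n(u)}-\delta_{f^n(u_0)}\bigr)
\quad\text{and}\quad
\bigl(\delta_v-\delta_{v_0},\ \delta_{f^n(v)}-\delta_{f^n(v_0)}\bigr)
\end{equation}
belong to $G_n$. By (i) and (ii), they lie within $3\varepsilon$ of
$(\delta_x,0)$ and $(0,\delta_x)$, respectively. Apply Proposition
\ref{prop:graph}.
\end{proof}

\begin{remark}
In \cite{CEMP26} this implication is stated more generally. There $f$ acts on a
uniform space $Y$ and fixes a point $x_0$, and the bounds in (i) and (ii) are
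replaced by membership in an entourage $A$. The operator $T$ acts on a
topological vector space $X$ and satisfies $T\circ j=j\circ f$, where
$j\colon Y\to X$ is uniformly continuous, $j(x_0)=0$ and $\spa j(Y)$ is dense.
The same proof applies. Given a symmetric $0$-neighbourhood $W_0$ in $X$,
choose $A$ so that $j(a)-j(b)\in W_0$ for $(a,b)\in A$. With $j$ in place of
$\delta$, the pairs \eqref{eq:pairs} differ from $(j(x),0)$ and $(0,j(x))$ by
elements of $(W_0+W_0)\times(W_0+W_0)$, and Proposition \ref{prop:graph}
applies again.
\end{remark}

\subsection{When the space is asymptotically uniformly discrete}

\begin{definition}[{\cite[Definition 4.14]{CEMP26}}]\label{def:aud}
The space $M$ is \textbf{asymptotically uniformly discrete} if for every
$\varepsilon>0$ there is $r>0$ such that any two distinct points at distance
less than $r$ both lie in the open ball $B(0,\varepsilon)$.
\end{definition}

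\begin{theorem}[{\cite[Theorem 4.16]{CEMP26}}]\label{thm:main}
Let $M$ be countable and asymptotically uniformly discrete. For
$f\in\Lip_0(M,M)$, the following are equivalent:
\begin{enumerate}
\item $T_f$ is hypercyclic;
\item $T_f$ is weakly mixing;
\item $f$ has the targeting property around $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:sufficient} gives (3) $\Rightarrow$ (2). Since $\free{M}$ is
separable, Birkhoff's theorem gives (2) $\Rightarrow$ (1).

(1) $\Rightarrow$ (3). Fix $\varepsilon>0$ and a finite $F\subset M$. Let $r$
be as in Definition \ref{def:aud}, and put $B:=B(0,\varepsilon)$ and
$\mu:=\sum_{x\in F}\delta_x$. By transitivity there are $n\in\N$ and
$\rho\in\free{M}$ with
\[
\|\mu-\rho\|+\|\mu+T_f^n\rho\|<r.
\]
Let $h$ be the indicator function of $M\setminus(B\cup f^n(B))$. Both $h$ and
$h\circ f^n$ take values in $\{0,1\}$ and vanish on $B$. Hence both are
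$(1/r)$-Lipschitz, because a point outside $B$ is at distance at least $r$ from
every other point. By \eqref{eq:adjoint},
\begin{equation}\label{eq:key}
\sum_{x\in F}\bigl(h(f^n(x))+h(x)\bigr)
=\langle h\circ f^n,\mu-\rho\rangle+\langle h,\mu+T_f^n\rho\rangle .
\end{equation}
The right-hand side is less than $1$, so every term on the left is $0$. That is,
\begin{equation}\label{eq:inclusion}
F\cup f^n(F)\subset B\cup f^n(B).
\end{equation}
Now let $x\in F$. For (i), take $u=x$, together with $u_0=0$ if $f^n(x)\in B$,
and otherwise $u_0\in B$ with $f^n(u_0)=f^n(x)$. For (ii), take $v_0=0$,
together with $v=0$ if $x\in B$, and otherwise $v\in B$ with $f^n(v)=x$.
\end{proof}

\begin{remark}
If $T_f$ is mixing, then $\rho$ exists for every large $n$. So, on these
spaces, mixing is equivalent to strict targeting. Theorem \ref{thm:main} also
contains the radially discrete case \cite[Theorem 4.11]{CEMP26}: if
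$d(x,0)\le Kd(x,y)$ whenever $x\ne y$, one can take $r=\varepsilon/K$. Finally,
\eqref{eq:inclusion} is essentially the reformulation of targeting that closes
\cite[Section 4]{CEMP26}.
\end{remark}

\subsection{When no separation is assumed}\label{subsec:general}

Identity \eqref{eq:key} holds for every $h\in\Lip_0(M)$. To use it on an
arbitrary space, we only need a non-negative $h$ for which $h$ and $h\circ f^n$
have controlled Lipschitz constants. The standard chain construction of
quotient metrics supplies one. For $a,b\in M$ put
\[
c_n(a,b):=\min\bigl\{d(a,b),\ \dist\bigl(f^{-n}(\{a\}),f^{-n}(\{b\})\bigr)\bigr\},
\]
where the distance to an empty set is $+\infty$, and
\[
h_n(a):=\inf\Bigl\{\sum_{i=1}^m c_n(a_{i-1},a_i):\
m\in\N,\ a_0,\dots,a_m\in M,\ a_0=a,\ a_m=0\Bigr\}.
\]
Then $h_n\ge0$, $h_n(0)=0$ and $|h_n(a)-h_n(b)|\le c_n(a,b)$. Since
$c_n(a,b)\le d(a,b)$ and $c_n(f^n(u),f^n(v))\le d(u,v)$, both $h_n$ and
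$h_n\circ f^n$ are $1$-Lipschitz.

\begin{theorem}\label{thm:general}
Let $M$ be separable. For $f\in\Lip_0(M,M)$, the following are equivalent:
\begin{enumerate}
\item $T_f$ is hypercyclic;
\item $T_f$ is weakly mixing;
\item for every $\varepsilon>0$ and every finite $F\subset M$ there is $n\in\N$
such that $h_n<\varepsilon$ on $F\cup f^n(F)$.
\end{enumerate}
Moreover, $T_f$ is mixing if and only if, in (3), all large $n$ will do.
\end{theorem}

\begin{proof}
As before, (2) $\Rightarrow$ (1) is Birkhoff's theorem.

(1) $\Rightarrow$ (3). Let $\mu:=\sum_{x\in F}\delta_x$, and choose $n$ and
$\rho$ with $\|\mu-\rho\|+\|\mu+T_f^n\rho\|<\varepsilon$. For $h=h_n$, the
right-hand side of \eqref{eq:key} is less than $\varepsilon$, and the terms on
the left are non-negative. So each of them is less than $\varepsilon$.

(3) $\Rightarrow$ (2). Consider the seminorm $q_n:=\dist(\cdot,G_n)$ on
$\free{M}\times\free{M}$. Clearly $q_n(0,\delta_a-\delta_b)\le d(a,b)$. If
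$f^n(u)=a$ and $f^n(v)=b$, then
$(\delta_u-\delta_v,\delta_a-\delta_b)\in G_n$, and so
$q_n(0,\delta_a-\delta_b)\le d(u,v)$. Therefore
$q_n(0,\delta_a-\delta_b)\le c_n(a,b)$. Summing along chains, and using that
$(\delta_x,\delta_{f^n(x)})\in G_n$, we get
\[
q_n(0,\delta_x)\le h_n(x),\qquad
q_n(\delta_x,0)=q_n(0,\delta_{f^n(x)})\le h_n(f^n(x)).
\]
Proposition \ref{prop:graph} now applies.

The last two arguments keep the same $n$, so they also prove the assertion on
mixing.
\end{proof}

Condition (3) cannot be replaced by the targeting property, even when all
non-zero points are isolated.

\begin{example}\label{ex:chain}
Let $M:=\{0\}\cup\{1/k:k\in\N\}\cup\{\sqrt k:k\in\N\}\subset\R$. Let $f$ fix
$0$ and $1$, and set $f(1/k)=1/(k-1)$ and $f(\sqrt k)=\sqrt{k-1}$ for $k\ge2$.
This map is continuous at $0$ and stretches the distance between consecutive
points by a factor of at most $3$, so it is Lipschitz. The chains $(1/k,0)$ and
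$(\sqrt k,1,0)$ give
\[
h_n(1/k)\le\frac1{k+n},\qquad
h_n(\sqrt k)\le\sqrt{k+n}-\sqrt{1+n}+\frac1{1+n}.
\]
Thus $h_n\to0$ pointwise. As every orbit of $f$ ends at $0$ or at $1$, Theorem
\ref{thm:general} shows that $T_f$ is mixing. However, (ii) in Definition
\ref{def:targeting} fails for $x=2$, $\varepsilon=1/2$ and every $n$. Indeed,
$f^n(v)>3/2$ forces $v>3/2$, hence $v_0>1$, and then $f^n(v_0)\ge1$.
\end{example}

\section{Conclusions}

The necessity of the targeting property in Theorem \ref{thm:main} comes from
the single identity \eqref{eq:key}, and the separation hypothesis serves only
to make an indicator function Lipschitz. With $h_n$ in place of the indicator,
the hypothesis can be dropped. In particular, every hypercyclic Lipschitz-free
operator is weakly mixing. This settles the question of \cite{ACP21}, which is
also the case of \cite[Question 3]{CKPT26} in which the map has a fixed point.
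Condition (3) of Theorem \ref{thm:general} involves only $f$ and $d$, so it
gives a characterization of the kind requested in \cite[Problem 5.1]{CEMP26}.
In view of Example \ref{ex:chain}, one may still ask for the exact scope of the
targeting property.

\begin{problem}
For which pointed metric spaces $M$ does every $f\in\Lip_0(M,M)$ with $T_f$
hypercyclic have the targeting property around $0$?
\end{problem}

\section*{AI Disclosure Statement}
This manuscript was written by a generative AI model.

\end{document}
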